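# A short proof of Riche's theorem on mixed modular perverse sheaves on affine flag varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Riche constructed a degrading functor from mixed modular perverse sheaves on an affine flag variety to ordinary perverse sheaves, and expressed tilting multiplicities through $p$-Kazhdan–Lusztig polynomials. We give a direct proof of these results, valid in every good characteristic. It does not use the geometric Satake equivalence, central sheaves, universal centralizers, Whittaker models or Soergel calculus.

## 1. Introduction

### 1.1. The theorem

Let $\mathbb F$ be an algebraically closed field of positive characteristic, $p$ a prime invertible in $\mathbb F$, and $k=\overline{\mathbb F}_p$. We use étale $k$-sheaves and trivialize the étale Tate twist. Let $G$ be a connected reductive group over $\mathbb F$, with maximal torus $T$, Iwahori subgroup $I\supset T$ and affine flag variety $\mathrm{Fl}=LG/I$. The Schubert cells $i_w:\mathrm{Fl}_w\hookrightarrow\mathrm{Fl}$ are indexed by the extended affine Weyl group. Put
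$$\Delta_w=i_{w!}k[\ell(w)],\qquad \nabla_w=i_{w*}k[\ell(w)],\qquad \delta=\Delta_e .$$

Let $D$ be the triangulated category generated by the $\Delta_w$. Equivalently, it is the derived category equivariant for the pro-unipotent radical of $I$. It contains the simple perverse sheaves $\mathrm{IC}_w$, the category $\mathrm{Tilt}$ of tilting perverse sheaves with indecomposables $\mathcal T_w$, and the category $\mathrm{Par}$ of parity complexes with indecomposables $\mathcal E_w[n]$. The value ${}^ph_{y,w}(1)$ of the $p$-Kazhdan–Lusztig polynomial is the total dimension of the stalk of $\mathcal E_w$ on $\mathrm{Fl}_y$.

The mixed derived category of [AR2] is $D^{\rm mix}=K^b(\mathrm{Par})$. The shift of $\mathrm{Par}$ induces an autoequivalence $\{1\}$, and $\langle1\rangle=\{-1\}[1]$. This category has a perverse t-structure and mixed versions of all the objects above.

**Theorem.** *Assume that $p$ is good for $G$.*

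**(a)** *For all $y,w$ we have $(\mathcal T_w:\Delta_y)={}^ph_{y,w}(1)$.*

**(b)** *There is a triangulated autoequivalence $\kappa$ of $D^{\rm mix}$ with $\kappa\circ\langle1\rangle\cong\langle-1\rangle[1]\circ\kappa$ that sends*
$$\Delta^{\rm mix}_w,\ \nabla^{\rm mix}_w,\ \mathcal T^{\rm mix}_w,\ \mathcal E^{\rm mix}_w\quad\text{to}\quad\Delta^{\rm mix}_{w^{-1}},\ \nabla^{\rm mix}_{w^{-1}},\ \mathcal E^{\rm mix}_{w^{-1}},\ \mathcal T^{\rm mix}_{w^{-1}}.$$

**(c)** *There are a t-exact functor $\nu:D^{\rm mix}\to D$ and an isomorphism $\nu\circ\langle1\rangle\cong\nu$ inducing, for all $X,Y$,*
$$\bigoplus_{n\in\mathbb Z}\operatorname{Hom}(X,Y\langle n\rangle)\xrightarrow{\ \sim\ }\operatorname{Hom}(\nu X,\nu Y).$$
*It sends $\Delta_w^{\rm mix},\nabla_w^{\rm mix},\mathrm{IC}_w^{\rm mix},\mathcal T_w^{\rm mix},\mathcal E_w^{\rm mix}$ to $\Delta_w,\nabla_w,\mathrm{IC}_w,\mathcal T_w,\mathcal E_w$.*

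### 1.2. Previous results

For coefficients of characteristic zero, see Yun [Yu] and Bezrukavnikov–Yun [BY]. Achar and Riche [AR1, AR2] treated finite flag varieties in good characteristic. Achar, Makisumi, Riche and Williamson [AMRW] constructed modular Koszul duality for Kac–Moody groups, but their method gives neither (a) nor (c).

The Theorem is due to Riche [Ri, Corollary 5.3 and Theorem 5.5] under stronger hypotheses. These include $p>n$ in type $B_n$, $p>19$ in type $E_7$ and $p>31$ in type $E_8$. He expected good characteristic to suffice. His proof, the only one I know, rests on:

1. the Bezrukavnikov–Riche description of tilting sheaves by the regular centralizer [BR2], which uses geometric Satake, central sheaves and the main theorems of [BRR] and [BR1];
2. the identification of parity complexes with Abe's bimodules through the diagrammatic Hecke category [RW, Ab];
3. a base change theorem for these bimodules, proved with the universal centralizer of the dual Lie algebra.

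In related work, Eberhardt and Eteve [EE] describe monodromic Betti sheaves on Kac–Moody groups by $K$-theory Soergel bimodules, using vanishing cycles. They compare these sheaves with $K$-motives rather than parity complexes. Taylor [Ta] has removed a restriction on the characteristic from a result of [BRR] on central sheaves.

### 1.3. What is new

The main contribution is the proof, which also covers all good primes. We replace inputs 1–3 by two short arguments.

* Proposition 3.1 recognizes Abe's category by a rank count and Nakayama's lemma. It applies to parity complexes and to tilting sheaves alike. It needs no monoidal functor and no rank two computation.
* Sections 5.2–5.3 construct the Soergel functor for tilting sheaves from projective covers of $\delta$. Its compatibility with wall-crossing comes from lifting one vector through a tower of surjections.

We cite only foundational facts on perverse, parity, free-monodromic and mixed sheaves, which [Ri] also uses. They are stated where needed. We do not recover the monoidality or the Satake compatibility proved in [BR2]. The Theorem needs neither.

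The plan of comparing both sides with bimodules is Soergel's [So], as adapted in [AR1, Ri]. The $W$-decomposition of the bimodules is Abe's [Ab]. Lemma 5.1 and its use for faithfulness come from [BBM]. A pro-object representing the Soergel functor appears in [BY], and [BR1] remarks that monoidality is not needed to identify the image of that functor. The deduction of (a) from Proposition 6.1 follows [Ri], and Section 7 is the formal argument of [AR2, §5]. We include proofs of all these steps.

## 2. Choice of the group

The categories in the Theorem are direct sums over the connected components of $\mathrm{Fl}$. Left or right translation by a length zero element $\omega$ identifies the neutral component with another component, sending $\mathrm{Fl}_w$ to $\mathrm{Fl}_{\omega w}$ or $\mathrm{Fl}_{w\omega}$. So it suffices to treat the neutral component. (For $\kappa$, translate by $\omega$ on the right in the source and by $\omega^{-1}$ on the left in the target.)

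From now on $\mathrm{Fl}$ denotes the neutral component. Its cells are indexed by the affine Weyl group $W$, a Coxeter group. The letters $s,t$ denote simple reflections. The group $W$ acts on $T$ through the finite Weyl group.

Let $G_{\rm sc}$ be the simply connected cover of the derived group. The map $\mathrm{Fl}_{G_{\rm sc}}\to\mathrm{Fl}$ is an isomorphism on each cell. It is therefore a universal homeomorphism on finite closed unions of cells, and identifies their étale sheaves. Hence the Theorem depends only on the root system.

We may thus assume that **$G$ is a product of groups $\mathrm{GL}_n$, $\mathrm{SO}_n$, $\mathrm{Sp}_{2n}$ and simply connected exceptional groups**, with $\mathrm{GL}_n$ used for each factor of type $A$.

Let $S=\operatorname{Sym}(k\otimes X^*(T))=H_I^\bullet(\mathrm{pt})$, with generators in degree $2$. Let $R$ be the completion of the group algebra $k[X_*(T)]$ at its augmentation ideal, placed in degree $0$. We write $\mathfrak m$ for the augmentation ideal of either ring. The next lemma is the classical trace form construction of a logarithm; compare [AR1, Proposition 5.5].

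**Lemma 2.1.** *The $\mathfrak m$-adic completion of $S$ is $W$-equivariantly isomorphic to $R$.*

*Proof.* We may treat one factor of $G$ at a time. For a finite $W$-stable set $\Pi\subset X_*(T)$, the formula
$$\lambda\longmapsto\sum_{\mu\in\Pi}\langle\lambda,\mu\rangle(e^\mu-1)\qquad(\lambda\in X^*(T))$$
defines an equivariant homomorphism $S\to R$. It suffices to make its linear part $\lambda\mapsto\sum_\mu\langle\lambda,\mu\rangle\mu$ invertible modulo $p$.

For $\mathrm{GL}_n$ take the standard basis $\Pi=\{e_i\}$. For the other classical groups take $\Pi=\{\pm e_i\}$. The linear part is then $1$ or $2$ times the identity, respectively.

For an exceptional group of rank $r$ take the short coroots. Give the coroot lattice the invariant integral form with $(\mu,\mu)=2$ on $\Pi$. By Schur's lemma and a trace computation, $\sum_\mu(v,\mu)\mu=(2|\Pi|/r)\,v$. This scalar is $6,12,24,36,60$ in types $G_2,F_4,E_6,E_7,E_8$, so it is prime to a good $p$. Hence the linear part is surjective modulo $p$, and thus invertible. ∎

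We use this isomorphism to regard $S$ as a subring of $R$.

Each $s$ acts nontrivially on $k\otimes X^*(T)$: it has determinant $-1$, and if $p=2$ it transposes two basis vectors. Fix $\lambda_s\in k\otimes X^*(T)$ with $s\lambda_s\ne\lambda_s$. Then $\lambda_s-s\lambda_s$ is a nonzero multiple of the corresponding root, so it does not lie in $\mathfrak m^2$.

For $A=S$ or $R$, **the ring $A$ is free over $A^s$ with basis $1,\lambda_s$**. Indeed, these elements are independent, and for $a\in A$ both $\partial a=(a-sa)/(\lambda_s-s\lambda_s)$ and $a-\lambda_s\partial a$ lie in $A^s$.

## 3. A recognition criterion

Let $A$ be $S$ or $R$, with fraction field $Q$. For an $A$-bimodule $M$, the words "free" and "rank" and the notations $\operatorname{Hom}_A$, $M\otimes_Ak$ and $M_Q=M\otimes_AQ$ refer to the right action.

### 3.1. Abe's bimodules

Say that a bimodule has *type $w$* if $am=m\,w^{-1}(a)$ for all $a,m$. The type does not determine $w$, since translations act trivially on $A$. It does distinguish $w$ from $sw$, through the eigenvalue of $\lambda_s$.

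Put $\theta_sM=A\otimes_{A^s}M$. If $M$ is an $(A,Q)$-bimodule of type $w$, then $\theta_sM$ is the direct sum of
$$\theta_s^+M=\{\lambda_s\otimes m-1\otimes s(\lambda_s)m:m\in M\},\qquad
\theta_s^-M=\{\lambda_s\otimes m-1\otimes\lambda_sm:m\in M\},$$
because $\lambda_s-s\lambda_s$ acts invertibly on $M$. These summands have types $w$ and $sw$, as one checks on $A^s$ and on $\lambda_s$.

For a word $\mathbf x$ in the simple reflections, define a free module $B_{\mathbf x}$ by $B_\varnothing=A$ and $B_{s\mathbf x}=\theta_sB_{\mathbf x}$. Define a decomposition $(B_{\mathbf x})_Q=\bigoplus_{w\in W}B^w_{\mathbf x}$, with $B^w_{\mathbf x}$ of type $w$, by
$$B^e_\varnothing=Q,\qquad B^w_{s\mathbf x}=\theta_s^+B^w_{\mathbf x}\oplus\theta_s^-B^{sw}_{\mathbf x}.$$
The dimensions $d_w(\mathbf x)=\dim_QB^w_{\mathbf x}$ satisfy
$$d_w(s\mathbf x)=d_w(\mathbf x)+d_{sw}(\mathbf x).\tag{1}$$
Put $d(\mathbf x,\mathbf y)=\sum_wd_w(\mathbf x)d_w(\mathbf y)$.

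Let $\mathcal H_A(\mathbf x,\mathbf y)\subset\operatorname{Hom}_A(B_{\mathbf x},B_{\mathbf y})$ consist of the maps that respect these decompositions. Its rank is at most $d(\mathbf x,\mathbf y)$. This gives:

$(*)$ *A direct summand $H$ of $\operatorname{Hom}_A(B_{\mathbf x},B_{\mathbf y})$ that has rank $d(\mathbf x,\mathbf y)$ and lies in $\mathcal H_A(\mathbf x,\mathbf y)$ equals $\mathcal H_A(\mathbf x,\mathbf y)$.*

Indeed, $\mathcal H_A(\mathbf x,\mathbf y)/H$ is torsion-free of rank zero.

### 3.2. The criterion

Write $\operatorname{Hom}^\bullet(X,Y)=\bigoplus_i\operatorname{Hom}(X,Y[i])$. Let $\mathcal C$ be a $k$-linear triangulated category with a "left" and a "right" action of $A$. By an action we mean graded algebra maps $A\to\operatorname{Hom}^\bullet(X,X)$ that commute with morphisms of all degrees.

Let $V^0$ be a cohomological functor from $\mathcal C$ to $k$-vector spaces, and put $V(X)=\bigoplus_iV^0(X[i])$. Then $V(X)$ and $\operatorname{Hom}^\bullet(X,Y)$ are graded $A$-bimodules.

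Suppose we are given objects $N_w$ for $w\in W$ and triangulated endofunctors $\Theta_s$. Put $X_\varnothing=N_e$ and $X_{s\mathbf x}=\Theta_sX_{\mathbf x}$.

**Proposition 3.1.** *Assume the following.*

* **(i)** *On $N_w$ the left action of $a$ equals the right action of $w^{-1}(a)$. The module $V(N_w)$ is free of rank one. The object $\Theta_sN_w$ is an extension of shifts of $N_w$ and $N_{sw}$, in some order.*
* **(ii)** *There are bimodule isomorphisms $\theta_sV(X)\cong V(\Theta_sX)$, natural for morphisms of all degrees.*
* **(iii)** *$\operatorname{Hom}^\bullet(N_w,X_{\mathbf x})$ has rank $d_w(\mathbf x)$, and $\operatorname{Hom}^\bullet(X_{\mathbf x},X_{\mathbf y})$ is free of rank $d(\mathbf x,\mathbf y)$.*
* **(iv)** *The map $\operatorname{Hom}^\bullet(X_{\mathbf x},X_{\mathbf y})\otimes_Ak\to\operatorname{Hom}_k(VX_{\mathbf x}\otimes_Ak,\,VX_{\mathbf y}\otimes_Ak)$ is injective.*

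*Then $V$ induces isomorphisms $\operatorname{Hom}^\bullet(X_{\mathbf x},X_{\mathbf y})\cong\mathcal H_A(\mathbf x,\mathbf y)$ compatible with composition. Moreover, $\mathcal H_A(\mathbf x,\mathbf y)$ is a direct summand of $\operatorname{Hom}_A(B_{\mathbf x},B_{\mathbf y})$.*

*Proof.* Use (i) and (ii) to identify $V(X_{\mathbf x})$ with $B_{\mathbf x}$. For any $X$, let $V_w(X)\subset V(X)_Q$ be the sum of the images of $V(N_w)_Q$ under all $f\in\operatorname{Hom}^\bullet(N_w,X)$. It has type $w$ and is functorial in $X$. We claim that $V_w(X_{\mathbf x})=B^w_{\mathbf x}$.

First consider $Y=\Theta_sN_w$ and a triangle
$$N_u[i]\to Y\to N_v[j]\xrightarrow{g}N_u[i+1],\qquad\{u,v\}=\{w,sw\}.$$
Computing the left action of $\lambda_s$ on the source and on the target shows that $gz=0$, where $z=u^{-1}(\lambda_s)-v^{-1}(\lambda_s)\neq0$. So the right action of $z$ on $N_v[j]$ lifts to $Y$. The long exact sequence for $V$ now gives
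$$V(Y)_Q=V_w(Y)+V_{sw}(Y).$$

Applying the naturality in (ii) to all $f\in\operatorname{Hom}^\bullet(N_w,X)$, we obtain
$$\theta_sV_w(X)\subset V_w(\Theta_sX)+V_{sw}(\Theta_sX).$$
Comparing types gives $\theta_s^+V_w(X)\subset V_w(\Theta_sX)$ and $\theta_s^-V_w(X)\subset V_{sw}(\Theta_sX)$. By induction on $\mathbf x$, it follows that $B^w_{\mathbf x}\subset V_w(X_{\mathbf x})$. But $\dim_QV_w(X_{\mathbf x})\le d_w(\mathbf x)$ by (i) and (iii). This proves the claim.

Since $V_w$ is functorial, the map
$$V:\operatorname{Hom}^\bullet(X_{\mathbf x},X_{\mathbf y})\to\operatorname{Hom}_A(B_{\mathbf x},B_{\mathbf y})$$
lands in $\mathcal H_A(\mathbf x,\mathbf y)$. It is a map of finite free modules, injective modulo $\mathfrak m$ by (iv). By Nakayama's lemma (graded if $A=S$) it is split injective. Now apply (iii) and $(*)$. ∎

## 4. Parity complexes

Let $I_s\supset I$ be the minimal parahoric subgroup attached to $s$. Let $q_s$ be the $\mathbb P^1$-fibration of $\mathrm{Fl}$ over the corresponding partial flag variety. Put $\Psi_s=q_s^*q_{s*}$, acting on $D$ and on the $I$-equivariant derived category $D_I$. This functor is right convolution with the constant sheaf on $I_s/I$, and its right adjoint is $\Psi_s[2]$. Put $E_\varnothing=\delta$ and $E_{s\mathbf x}=\Psi_sE_{\mathbf x}$.

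**Background** [JMW, §§2 and 4.1]. A complex is *even* if its stalks and costalks lie in even degrees.

* The $E_{\mathbf x}$ are even and self-dual up to shift. Every parity complex is a sum of shifts of the self-dual objects $\mathcal E_w$.
* For even $E,E'\in D$ we have $\operatorname{Hom}^\bullet(E,E')\cong\bigoplus_w\operatorname{Hom}^\bullet(i_w^*E,i_w^!E')$. The cohomology of $E$ on any open union of cells is even.
* For even $E,E'\in D_I$, the $S$-modules $\operatorname{Hom}^\bullet_{D_I}(E,E')$ and $H_I^\bullet(E)$ are free, and $-\otimes_Sk$ gives their nonequivariant versions. (The Leray spectral sequences degenerate by parity.)

**Proposition 4.1.** *Proposition 3.1 applies with $A=S$, $\mathcal C=D_I$, $V=H_I^\bullet(\mathrm{Fl},-)$, $N_w=(i_{w^{-1}})_!k$ and $\Theta_s=\Psi_s$. Hence*
$$\operatorname{Hom}_D^\bullet(E_{\mathbf x},E_{\mathbf y})\cong\mathcal H_S(\mathbf x,\mathbf y)\otimes_Sk .$$

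*Proof.* The two maps $I\backslash LG/I\to BI$ give two actions of $S$. We call the action of $H_I^\bullet(\mathrm{pt})$ the *right* action. The other one, by Chern classes of line bundles on $\mathrm{Fl}$, is the *left* action.

(i) The Chern class of a character $\lambda$ restricts to $v(\lambda)$ in $H_I^\bullet(\mathrm{Fl}_v)=S$. The module $V(N_w)$ is the compactly supported equivariant cohomology of an affine space, so it is free of rank one. Up to an even shift, $\Psi_sN_w$ is the extension by zero of the constant sheaf on $\mathrm{Fl}_{w^{-1}}\cup\mathrm{Fl}_{w^{-1}s}$.

(ii) The map $q_s$ is a base change of $BI\to BI_s$, and $\lambda_s$ restricts to a generator of $H^2(\mathbb P^1,k)$. By Leray–Hirsch, $S$ has basis $1,\lambda_s$ over $H^\bullet(BI_s)\subset S^s$, so $H^\bullet(BI_s)=S^s$. Leray–Hirsch also shows that pullback induces
$$S\otimes_{S^s}H_I^\bullet(q_{s*}X)\xrightarrow{\ \sim\ }H_I^\bullet(q_s^*q_{s*}X).$$
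In the same way, $H^\bullet(\Psi_sX)\cong H^\bullet(X)\oplus H^{\bullet-2}(X)$ naturally for $X\in D$.

(iii) By the description of $\Psi_sN_w$ and (1), the stalk of $E_{\mathbf x}$ on $\mathrm{Fl}_{w^{-1}}$ has Euler characteristic $d_w(\mathbf x)$. By evenness this is its total dimension. By duality the same holds for the costalk. The background facts now give both ranks.

(iv) We must show that a morphism $f\in\operatorname{Hom}_D^\bullet(E_{\mathbf x},E_{\mathbf y})$ with $H^\bullet(f)=0$ vanishes. We induct on the length of $\mathbf x$, for all $\mathbf y$ at once.

If $\mathbf x=\varnothing$, the map $\operatorname{Hom}^\bullet(\delta,E_{\mathbf y})=H^\bullet(i_e^!E_{\mathbf y})\to H^\bullet(E_{\mathbf y})$ is injective, because its source and $H^\bullet(\mathrm{Fl}\smallsetminus\mathrm{Fl}_e,E_{\mathbf y})$ are both even.

If $\mathbf x=s\mathbf x'$, the morphism in $\operatorname{Hom}^\bullet(E_{\mathbf x'},E_{s\mathbf y})$ adjoint to $f$ factors through a shift of $\Psi_sf$. By the last line of (ii) it induces zero on cohomology. So it vanishes by induction, and $f=0$. ∎

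## 5. Tilting sheaves

### 5.1. Background and two lemmas

For a finite closed union of cells $Z$, the perverse sheaves in $D$ supported on $Z$ form a highest weight category. Its bounded derived category is the category of objects of $D$ supported on $Z$. Moreover $K^b(\mathrm{Tilt})\cong D$. See [BGS, §§3.2–3.3] and [BBM].

Let $\widehat D$ be Yun's completed category of monodromic sheaves on the natural $T$-torsor over $\mathrm{Fl}$. We use the following basic properties. See [BY, §4 and Appendix A], [BR1, §§3–7 and 10] for modular coefficients, and the summary for affine flag varieties in [BR2, §§6.1–6.3]. They hold for every $G$ and $p$.

**(M1)** $\widehat D$ is a monoidal triangulated category under convolution $\star$. Its unit $\widehat\delta$ has endomorphism ring $R$. This gives left and right actions of $R$ on $\widehat D$, the monodromy actions. The category $\widehat D$ acts on $D$ from the left, commuting with right convolution and hence with each $\Psi_t$. There is a triangulated functor $\widehat D\to D$, $Y\mapsto\overline Y$, usually written $\pi_\dagger$. It commutes with the left actions of $\widehat D$ and kills the right action of $\mathfrak m$.

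**(M2)** The objects $\Delta_w,\nabla_w$ have lifts $\widehat\Delta_w,\widehat\nabla_w$, equal to $\widehat\delta$ for $w=e$. On these lifts the left action of $a$ is the right action of $w^{-1}(a)$. The module $\operatorname{Hom}^\bullet(\widehat\Delta_v,\widehat\nabla_w)$ vanishes if $v\ne w$. If $v=w$, it is free on one generator of degree $0$, whose image in $D$ is nonzero.

**(M3)** The objects $\widehat\Delta_s$ and $\widehat\nabla_s$ are mutually inverse. If $sw>w$, then $\widehat\Delta_s\star\widehat\Delta_w\cong\widehat\Delta_{sw}$ and $\widehat\nabla_s\star\widehat\nabla_w\cong\widehat\nabla_{sw}$.

**(M4)** Call an object *$\widehat\Delta$-filtered* if it is an iterated extension of objects $\widehat\Delta_w$, and similarly for $\widehat\nabla$. Call it *tilting* if it is both. The inclusion of the tilting objects extends to a triangulated equivalence from their bounded homotopy category to $\widehat D$. The object $\mathcal T_s$ has a lift $\widehat{\mathcal T}_s$ with distinguished triangles
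$$\widehat\Delta_s\to\widehat{\mathcal T}_s\xrightarrow{\epsilon}\widehat\delta\to,\qquad\widehat\delta\xrightarrow{\eta}\widehat{\mathcal T}_s\to\widehat\nabla_s\to .$$

Put $\Theta_s=\widehat{\mathcal T}_s\star-$, on both $\widehat D$ and $D$. Take $N_w=\widehat\Delta_w$, define $X_{\mathbf x}\in\widehat D$ as in §3.2, and put $T_{\mathbf x}=\overline{X_{\mathbf x}}$.

By (M3) and the two triangles, $\Theta_s\widehat\Delta_w$ is an extension of $\widehat\Delta_w$ and $\widehat\Delta_{sw}$, and likewise for $\widehat\nabla$. So $X_{\mathbf x}$ is tilting, and by (1) it contains each of $\widehat\Delta_w$ and $\widehat\nabla_w$ with multiplicity $d_w(\mathbf x)$.

Suppose $X$ is $\widehat\Delta$-filtered and $Y$ is $\widehat\nabla$-filtered. Induction on the filtrations, using (M2), shows that $\operatorname{Hom}^\bullet(X,Y)$ lies in degree $0$, is free of rank $\sum_w(X:\widehat\Delta_w)(Y:\widehat\nabla_w)$, and satisfies
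$$\operatorname{Hom}^\bullet(X,Y)\otimes_Rk\cong\operatorname{Hom}^\bullet(\overline X,\overline Y).\tag{2}$$
In particular, hypothesis (iii) holds.

**Lemma 5.1** (cf. [BBM]). *For $Y\in D$, no perverse cohomology sheaf of $\Psi_tY$ has $\delta$ as a composition factor. Moreover $[\Delta_w:\delta]=[\nabla_w:\delta]=1$, and every simple subobject of $\Delta_w$ is isomorphic to $\delta$.*

*Proof.* The functor $q_t^*[1]$ is t-exact, and the images of the simple objects are exactly the $\mathrm{IC}_v$ with $vt<v$ [BBD, §4.2]. This gives the first assertion.

If $wt>w$, there is an exact sequence $0\to\Delta_w\to\Delta_{wt}\to q_t^*L[1]\to0$ with $L$ standard. So $[\Delta_w:\delta]=1$ by induction, and dually for $\nabla_w$.

If $v\ne e$, write $\mathrm{IC}_v=q_t^*L[1]$ for some $t$ and some perverse $L$. The complex $q_{t*}\Delta_w$ is a standard perverse sheaf, possibly shifted by $[-1]$. Hence $\operatorname{Hom}(\mathrm{IC}_v,\Delta_w)=\operatorname{Hom}(L[1],q_{t*}\Delta_w)=0$. ∎

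**Lemma 5.2.** *Let $X,Y\in\widehat D$, with $X$ $\widehat\Delta$-filtered.*

1. *If $\operatorname{Hom}(\overline X,\overline Y[2])=0$, then $\operatorname{Hom}(X,Y[1])\to\operatorname{Hom}(\overline X,\overline Y[1])$ is surjective.*
2. *If $\operatorname{Hom}^\bullet(\overline X,\overline Y)$ lies in degree $0$, then $\operatorname{Hom}^\bullet(X,Y)$ is finite free, lies in degree $0$, and satisfies (2).*

*Proof.* Represent $Y$ by a bounded complex $Y^\bullet$ of tilting objects. Then $C=\operatorname{Hom}(X,Y^\bullet)$ is a complex of finite free $R$-modules. The stupid filtration of $Y^\bullet$ and (2) identify the map $\operatorname{Hom}(X,Y[i])\to\operatorname{Hom}(\overline X,\overline Y[i])$ with $H^i(C)\to H^i(C\otimes_Rk)$.

Since $R$ is local, we may remove contractible summands and assume that the differential of $C$ vanishes modulo $\mathfrak m$. Then $C^i\otimes_Rk=\operatorname{Hom}(\overline X,\overline Y[i])$. So $C^2=0$ in the first case and $C=C^0$ in the second. ∎

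### 5.2. The functor $V$

List $W=\{w_0=e,w_1,w_2,\dots\}$ in order of nondecreasing length. Let $P_n$ be the projective cover of $\delta$ among the perverse sheaves in $D$ supported on $\bigcup_{j\le n}\mathrm{Fl}_{w_j}$.

By BGG reciprocity and Lemma 5.1, $(P_n:\Delta_{w_j})=1$ for $j\le n$. Since $w_n$ is maximal among these elements, there is an exact sequence
$$0\to\Delta_{w_n}\to P_n\to P_{n-1}\to0\qquad(n\ge1),$$
whose first two terms are projective in that category. Thus $\operatorname{Hom}(P_{n-1},\Delta_{w_n}[2])=0$.

Start with $\widehat P_0=\widehat\delta$ and lift the extension classes one at a time, using Lemma 5.2(1). We obtain $\widehat\Delta$-filtered lifts $\widehat P_n$ of $P_n$ and triangles $\widehat\Delta_{w_n}\to\widehat P_n\to\widehat P_{n-1}\to$ lifting these sequences. Define
$$V(Y)=\varinjlim_n\operatorname{Hom}^\bullet(\widehat P_n,Y)\quad(Y\in\widehat D),\qquad
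\overline V(Y)=\varinjlim_n\operatorname{Hom}^\bullet(P_n,Y)\quad(Y\in D).$$
Both systems are eventually constant, since $Y$ is built from finitely many shifts of costandard objects.

The degree $i$ part of $\overline V(Y)$ has dimension $[{}^pH^i(Y):\delta]$. In particular $\overline V$ is exact on perverse sheaves. Lemma 5.2(2) gives:

$(**)$ *If $\overline Y$ is perverse, then $V(Y)$ lies in degree $0$, is free of rank $[\overline Y:\delta]$, and satisfies $V(Y)\otimes_Rk=\overline V(\overline Y)$.*

So $V(\widehat\Delta_w)$ is free of rank one, which completes hypothesis (i).

The image of a nonzero map $T_{\mathbf x}\to T_{\mathbf y}$ contains a simple subobject of $T_{\mathbf y}$. This subobject embeds in some $\Delta_w$, so it is $\delta$ by Lemma 5.1. Hence $\overline V$ does not kill the map. With (2) and $(**)$, this proves hypothesis (iv).

### 5.3. Wall-crossing

It remains to prove hypothesis (ii). We begin in rank one. Note that $V(\widehat\delta)=\operatorname{End}(\widehat P_0)=R$.

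**Lemma 5.3.** *There is $m_0\in V(\widehat{\mathcal T}_s)$ such that $m_0,\lambda_sm_0$ is a basis. The left and right actions of $R^s$ on the object $\widehat{\mathcal T}_s$ agree.*

*Proof.* Put $c=\epsilon\eta\in R$. Then $c\in\mathfrak m$, since otherwise $\delta$ would split off the indecomposable object $\mathcal T_s$.

By $(**)$, the functor $V$ turns the triangles in (M4) into short exact sequences of free modules of ranks $1,2,1$. Choose $m_0$ with $\epsilon(m_0)=1$. Modulo $\mathfrak m$, the vector $\eta(1)$ is nonzero and killed by $\epsilon$. So $m_0,\eta(1)$ is a basis.

Since $V(\widehat\nabla_s)$ has type $s$, for each $a\in R$ there is $r(a)\in R$ with
$$am_0-m_0\,s(a)=\eta(1)\,r(a).$$
Applying $\epsilon$ gives $a-s(a)=c\,r(a)$.

For $a=\lambda_s$ the left side is not in $\mathfrak m^2$. So $c\ne0$ and $r(\lambda_s)$ is a unit, and $m_0,\lambda_sm_0$ is a basis.

For $a\in R^s$ we get $r(a)=0$, that is, $am_0=m_0a$. The two actions of $a$ therefore agree on this basis, and hence on $V(\widehat{\mathcal T}_s)$. Finally, $V$ is injective on $\operatorname{End}(\widehat{\mathcal T}_s)$ by (iv) and Nakayama's lemma. ∎

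**Proposition 5.4.** *There is a natural isomorphism of bimodules $R\otimes_{R^s}V(Y)\cong V(\Theta_sY)$ for $Y\in\widehat D$.*

*Proof.* By $(**)$, $V(\Theta_s\widehat\Delta_{w_n})$ vanishes in degree $1$. So the maps $V^0(\Theta_s\widehat P_n)\to V^0(\Theta_s\widehat P_{n-1})$ are surjective. Lift $m_0\in V^0(\Theta_s\widehat P_0)$ to a compatible sequence $m_n\in V^0(\Theta_s\widehat P_n)$.

For $f\in\operatorname{Hom}^\bullet(\widehat P_n,Y)$ put $\sigma(f)=V(\Theta_sf)(m_n)$. This defines a right $R$-linear map $\sigma:V(Y)\to V(\Theta_sY)$, natural for morphisms of all degrees.

The functor $\Theta_s$ turns the left action of $a$ on $Y$ into the right action of $a$ on the factor $\widehat{\mathcal T}_s$. So $\sigma$ is left $R^s$-linear by Lemma 5.3. We obtain a natural bimodule map
$$\tau_Y:R\otimes_{R^s}V(Y)\to V(\Theta_sY),\qquad a\otimes f\mapsto a\,\sigma(f).$$
The images of the $m_n$ in $\overline V(\Theta_sP_n)$ define in the same way $\overline\tau_Y:R\otimes_{R^s}\overline V(Y)\to\overline V(\Theta_sY)$ for $Y\in D$. Since $R$ is free over $R^s$, both $\tau$ and $\overline\tau$ are morphisms of cohomological functors. It suffices to test them on generators.

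The category $D$ is generated by $\delta$ and the objects $\Psi_tY$, by the description of $\Psi_tN_w$ in Section 4. Lemma 5.3 says that $\tau_{\widehat\delta}$ is an isomorphism, hence so is its reduction $\overline\tau_\delta$. On $\Psi_tY$, both sides of $\overline\tau$ vanish by Lemma 5.1, because $\Theta_s\Psi_t\cong\Psi_t\Theta_s$. Thus $\overline\tau$ is an isomorphism.

By $(**)$, $\tau_{\widehat\Delta_w}$ is a map of finite free modules with reduction $\overline\tau_{\Delta_w}$. So it is an isomorphism. The $\widehat\Delta_w$ generate $\widehat D$, and the result follows. ∎

All hypotheses of Proposition 3.1 now hold with $A=R$ and $\mathcal C=\widehat D$. Together with (2), it gives
$$\operatorname{Hom}(T_{\mathbf x},T_{\mathbf y})\cong\mathcal H_R(\mathbf x,\mathbf y)\otimes_Rk.\tag{3}$$

## 6. Comparison and multiplicities

**Proposition 6.1.** *There are an additive functor $\mathsf v:\mathrm{Par}\to\mathrm{Tilt}$ and an isomorphism $\mathsf v\circ[1]\cong\mathsf v$ inducing $\operatorname{Hom}^\bullet(E,E')\cong\operatorname{Hom}(\mathsf vE,\mathsf vE')$. Moreover $\mathsf v(\mathcal E_w)\cong\mathcal T_{w^{-1}}$.*

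*Proof.* We use the same elements $\lambda_s$ for $S$ and $R$. So the modules $B_{\mathbf x}$ over $R$, with their decompositions, are obtained from those over $S$ by extension of scalars. By Propositions 3.1 and 4.1, $\mathcal H_S(\mathbf x,\mathbf y)\otimes_SR$ satisfies the hypotheses of $(*)$. It therefore equals $\mathcal H_R(\mathbf x,\mathbf y)$.

Proposition 4.1 and (3) now give isomorphisms
$$\operatorname{Hom}^\bullet_D(E_{\mathbf x},E_{\mathbf y})\cong\operatorname{Hom}(T_{\mathbf x},T_{\mathbf y})$$
compatible with composition. Set $\mathsf v(E_{\mathbf x}[n])=T_{\mathbf x}$, and extend to direct sums and summands. This defines $\mathsf v$ on all of $\mathrm{Par}$, since a shift of $\mathcal E_w$ is a summand of $E_{\mathbf x}$ when $\mathbf x$ is a reduced word for $w^{-1}$.

A finite-dimensional graded algebra with local degree zero part is local [GG]. Hence each $\mathsf v(\mathcal E_y)$ is indecomposable. For $\mathbf x$ as above, $\mathcal T_{w^{-1}}$ is a summand of $T_{\mathbf x}$, and $E_{\mathbf x}$ is a sum of shifts of objects $\mathcal E_y$ with $y\le w$. So $\mathcal T_{w^{-1}}\cong\mathsf v(\mathcal E_y)$ for some $y\le w$. By induction on length, $y=w$. ∎

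**Proof of Theorem (a).** Consider the unitriangular matrices
$$M_{y,w}=(\mathcal T_w:\Delta_y),\qquad H_{y,w}={}^ph_{y^{-1},w^{-1}}(1),$$
indexed by the elements of length at most some bound. Since $\mathcal T_w$ and $\mathcal E_w$ are self-dual,
$$(M^{\top}M)_{v,w}=\dim\operatorname{Hom}(\mathcal T_v,\mathcal T_w)=\dim\operatorname{Hom}^\bullet(\mathcal E_{v^{-1}},\mathcal E_{w^{-1}})=(H^{\top}H)_{v,w}.$$
So $MH^{-1}=(M^\top)^{-1}H^\top$ is both upper and lower unitriangular, and $M=H$. We conclude by the standard symmetry ${}^ph_{y^{-1},w^{-1}}={}^ph_{y,w}$, which comes from inversion on $I\backslash LG/I$ (see [JW, Proposition 4.2]). ∎

## 7. The functors $\kappa$ and $\nu$

**Background** [AR2, §§2–4]. The category $D^{\rm mix}$ has the usual recollement formalism for unions of cells. Its perverse heart is a graded highest weight category with twist $\langle1\rangle$. There is an equivalence $K^b(\mathrm{Tilt}^{\rm mix})\cong D^{\rm mix}$ extending the inclusion of the tilting objects and commuting with $\langle1\rangle$.

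We use two standard consequences. They hold in $D$, and in $D^{\rm mix}$ when all twists are included.

* An object $X$ lies in perverse degrees $\ge0$ if and only if $\operatorname{Hom}(\Delta_y,X[i])=0$ for all $y$ and all $i<0$. It lies in degrees $\le0$ if and only if $\operatorname{Hom}(X,\nabla_y[i])=0$ for all $y$ and all $i<0$. It is tilting if and only if both groups vanish for all $y$ and all $i\ne0$.
* The subcategory $D_{<w}$ of objects supported on the boundary of $\mathrm{Fl}_w$ is generated by the $\mathcal E_y$ with $y<w$, and also by the $\mathcal T_y$ with $y<w$. For $X=\mathcal E_w$ or $\mathcal T_w$, there is, up to isomorphism, a unique triangle $X'\to X\to X''\to$ with $X''\in D_{<w}$ and $\operatorname{Hom}(X',D_{<w})=0$. In it $X'\cong\Delta_w$. Dually one recovers $\nabla_w$.

**Step 1: an auxiliary functor.** Let $F:D^{\rm mix}\to K^b(\mathrm{Tilt})\cong D$ be induced by $\mathsf v$. Then $F\circ\{1\}\cong F$, so $F\circ\langle1\rangle\cong[1]\circ F$. Applying Proposition 6.1 termwise to Hom complexes gives
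$$\bigoplus_n\operatorname{Hom}(X,Y\{n\})\cong\operatorname{Hom}(FX,FY).\tag{4}$$

We have $F(\mathcal E^{\rm mix}_w)\cong\mathcal T_{w^{-1}}$. So $F(D^{\rm mix}_{<w})$ lies in and generates $D_{<w^{-1}}$. By (4), $F$ preserves the triangles that characterize standard and costandard objects. Hence
$$F(\Delta_w^{\rm mix})\cong\Delta_{w^{-1}},\qquad F(\nabla_w^{\rm mix})\cong\nabla_{w^{-1}}.$$

**Step 2: $F$ restricts to an equivalence $\mathrm{Tilt}^{\rm mix}\to\mathrm{Par}$.** Let $X$ have a standard filtration and $Y$ a costandard filtration. Since $\{-n\}=\langle n\rangle[-n]$, formula (4) gives
$$\operatorname{Hom}(FX,FY[i])\cong\bigoplus_n\operatorname{Hom}(X,Y\langle n\rangle[i-n])=\operatorname{Hom}(X,Y\langle i\rangle).\tag{5}$$
Taking $i=0$ shows that $F$ is fully faithful on $\mathrm{Tilt}^{\rm mix}$.

There are no nonzero maps between even and odd parity complexes. So $D^{\rm mix}$ is the direct sum of an even and an odd part, which $\langle1\rangle$ exchanges. The indecomposable objects $\Delta_w^{\rm mix},\nabla_w^{\rm mix},\mathcal T_w^{\rm mix},\mathcal E_w^{\rm mix}$ are linked by nonzero maps. They therefore all lie in the part given by the parity of $\ell(w)$.

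By (5), the groups $\operatorname{Hom}(\Delta_y,F\mathcal T_w^{\rm mix}[i])$ and $\operatorname{Hom}(F\mathcal T_w^{\rm mix},\nabla_y[i])$ vanish unless $i\equiv\ell(w)+\ell(y)\pmod 2$. This says that $F\mathcal T_w^{\rm mix}$ is a parity complex. It is indecomposable, and it receives a map from $\Delta_{w^{-1}}$ with cone in $D_{<w^{-1}}$. Hence
$$F(\mathcal T_w^{\rm mix})\cong\mathcal E_{w^{-1}}.$$
As $F\circ\langle1\rangle\cong[1]\circ F$, every parity complex is in the image.

**Step 3: proof of (b).** Define $\kappa$ as the composite of equivalences
$$D^{\rm mix}\cong K^b(\mathrm{Tilt}^{\rm mix})\xrightarrow{K^b(F)}K^b(\mathrm{Par})=D^{\rm mix}.$$
It satisfies $\kappa\circ\langle1\rangle\cong\{1\}\circ\kappa=\langle-1\rangle[1]\circ\kappa$, and hence $\kappa\circ\{1\}\cong\langle1\rangle\circ\kappa$. It sends $\mathcal T^{\rm mix}_w$ to $\mathcal E^{\rm mix}_{w^{-1}}$. The argument of Step 1, with $\mathcal T$ and $\mathcal E$ exchanged, shows that it sends $\Delta_w^{\rm mix},\nabla_w^{\rm mix}$ to $\Delta_{w^{-1}}^{\rm mix},\nabla_{w^{-1}}^{\rm mix}$.

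By (4), for $i\neq0$,
$$\bigoplus_n\operatorname{Hom}(\Delta^{\rm mix}_{y}\langle n\rangle,\kappa\mathcal E^{\rm mix}_w[i])\cong\bigoplus_n\operatorname{Hom}(\Delta^{\rm mix}_{y^{-1}}\{n\},\mathcal E^{\rm mix}_w[i])\cong\operatorname{Hom}(\Delta_y,\mathcal T_{w^{-1}}[i])=0.$$
The same computation applies to maps into costandard objects. So $\kappa\mathcal E_w^{\rm mix}$ is tilting. It is indecomposable and receives a map from $\Delta^{\rm mix}_{w^{-1}}$ with cone in $D^{\rm mix}_{<w^{-1}}$. Hence it is $\mathcal T^{\rm mix}_{w^{-1}}$.

**Step 4: proof of (c).** Put $\nu=F\circ\kappa$. Then $\nu\circ\langle1\rangle\cong F\circ\{1\}\circ\kappa\cong\nu$, and (4) gives the required formula for morphisms. Steps 1–3 give the images of the standard, costandard, tilting and parity objects. The criterion for perverse degrees then shows that $\nu$ is t-exact.

Finally, $\mathrm{IC}_w^{\rm mix}$ is the image of a nonzero map $\Delta_w^{\rm mix}\to\nabla_w^{\rm mix}$. Since $\nu$ is exact and faithful, $\nu(\mathrm{IC}_w^{\rm mix})$ is the image of a nonzero map $\Delta_w\to\nabla_w$, which is $\mathrm{IC}_w$. ∎
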